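\documentclass{amsart}
\usepackage{amssymb,esint,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\e}{\varepsilon}
\newcommand{\unu}{u^\nu}
\newcommand{\ub}{\bar u}
\newcommand{\uh}{\hat u}
\newcommand{\F}{\mathcal F^\nu}
\newcommand{\J}{\mathcal J}
\newcommand{\LL}{\mathcal L}
\newcommand{\nor}[1]{\lVert #1\rVert}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Re}{\mathsf{Re}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Optimal Layer Separation in a Channel]{Optimal Layer Separation Estimates for the Forced Navier-Stokes Equation in a Channel}
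\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ub=Ae_1$ be the plug flow in a periodic channel with no-slip walls, in dimension $2$ or $3$. Vasseur and Yang proved that inviscid limits of Leray-Hopf solutions issued from $\ub$ separate from it by an energy of at most $CA^3T$. We extend their estimate to forces in $L^2_tH^{-1}_x$, measured as in the energy inequality, and prove that the term $A^3T$ is optimal in this class. For each small $\e$ and all small viscosities, we construct Navier-Stokes flows in which a force of size $\e^3A^3T$ produces a layer separation of size $\e^2A^3T$. We also remove the logarithm from the remainder of the estimate, and obtain the constant $C=\sqrt2/\pi^2$ for unforced limits. Hence the known convex integration solutions with constants between $\sqrt2/\pi^2$ and $2$ are not such limits. The construction rests on approximate steady Euler flows which carry a shear stress across arbitrarily many scales at a bounded cost. Whether separation occurs without any force remains open.
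\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega=\T^{d-1}\times(0,1)$, where $\T=\R/\Z$ and $d=2,3$. An incompressible fluid of viscosity $\nu>0$, which sticks to the walls and is subject to a force $f^\nu$, obeys
\begin{equation}\label{eqn:nse}\tag{$\mathrm{NSE}_\nu$}
\begin{cases}
\partial_t\unu+\unu\cdot\nabla\unu+\nabla P^\nu=\nu\Delta\unu+f^\nu&\text{in }(0,T)\times\Omega,\\
\div\unu=0&\text{in }(0,T)\times\Omega,\\
\unu=0&\text{on }(0,T)\times\partial\Omega.
\end{cases}
\end{equation}
We compare $\unu$ with the plug flow $\ub=Ae_1$, $A>0$, which solves the Euler equation but slips on the walls. We write $\Re=A/\nu$, and $\nor\cdot$ for the $L^2$ norm in space. The force belongs to the usual class for weak solutions, and its size is
\[
\F=\frac1\nu\int_0^T\nor{f^\nu}_{H^{-1}(\Omega)}^2\,dt.
\]
With this normalization, the force and the initial value have the same weight in the basic energy estimate
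\begin{equation}\label{eqn:basic}
\nor{\unu(T)}^2+\nu\int_0^T\nor{\nabla\unu}^2dt\le\nor{\unu(0)}^2+\F.
\end{equation}

Suppose for the moment that $f^\nu=0$ and $\unu(0)\to\ub$ in $L^2$. By Kato's theorem \cite{Kato}, the \emph{layer separation} $\nor{\unu(t)-\ub}^2$ tends to zero uniformly on $[0,T]$ if and only if the dissipation in a wall layer of width $O(\nu)$ does. Without any such condition, Vasseur and Yang \cite{VY1} proved that unforced Leray-Hopf solutions satisfy
\begin{equation}\label{eqn:VY}
\begin{aligned}
&\nor{\unu(T)-\ub}^2+\frac\nu2\int_0^T\nor{\nabla\unu}^2dt\\
&\qquad\le4\nor{\unu(0)-\ub}^2+CA^3T+CA^2\Re^{-1}\log(2+\Re).
\end{aligned}
\end{equation}
They later treated bounded domains of $\R^3$, general smooth Euler flows, and forces in $L^1_tL^2_x$ \cite{VY2}. There too the constant is unspecified and the remainder has a logarithm.

The evidence for the order $A^3T$ in \cite{VY1} is inviscid. Adapting \cite{Sz}, that paper finds for every $c\in(0,2)$ a weak Euler solution $v$ with
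\begin{equation}\label{eqn:wild}
v(0)=\ub,\qquad\nor{v(T)-\ub}^2=cA^3T\quad\text{for }T<1/(2A),
\end{equation}
and asks whether such solutions are inviscid limits. For the viscous equation, matching bounds on the dissipation are known when fluid is sucked through the wall \cite{YMMV}, and forced flows with anomalous dissipation are known on the torus \cite{BD}. See also \cite{HHY} and the simulations in \cite{CB} for recent work on separation in two dimensions. We know of no earlier lower bound of order $A^3T$ for Navier-Stokes flows between impermeable walls.

Our main result sharpens \eqref{eqn:VY}, extends it to forced flows, and shows that the extended estimate is optimal.

\begin{theorem}\label{thm:main}
There is a universal constant $C$ such that the following holds for $d=2,3$ and all $A,T>0$.
\begin{enumerate}[\upshape(i)]
\item For every $\nu>0$, every Leray-Hopf solution of \eqref{eqn:nse} satisfies
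\begin{align*}
&\nor{\unu(T)-\ub}^2+\frac\nu2\int_0^T\nor{\nabla\unu}^2dt\\
&\qquad\le\nor{\unu(0)-\ub}^2+C\F+\frac65A^3T+CA^2\Re^{-1}.
\end{align*}
\item Let $0<\e\le1$ be such that $h:=\e^2AT\le\frac12$. For all sufficiently small $\nu$, there are a force $f^\nu$ and a Lipschitz Leray-Hopf solution $\unu$, with $|\unu|\le CA$ and $\unu(0)\to\ub$ in $L^2$ as $\nu\to0$, such that
\[
\F\le C\e^3A^3T,\qquad\nor{\unu(T)-\ub}^2\ge\frac1{16}\e^2A^3T.
\]
The energy dissipated in $\{x_d<\nu/(\e^2A)\}$ is also at least $\frac1{16}\e^2A^3T$. For each $t$, $\unu(t)$ converges weakly to the shear flow equal to $V(t)e_1$ for $x_d<h$ and to $Ae_1$ for $x_d>h$, where $V(0)=A$ and $V(T)\le\frac34A$.
\end{enumerate}
\end{theorem}

Part (ii) is the main contribution. The separation exceeds the size of the perturbation by a factor of order $1/\e$, and $\e$ does not depend on $\nu$. So the term $A^3T$ cannot be improved by any factor tending to zero with $\nu$, however large a constant is put in front of the perturbation. To state this precisely, let
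\[
\Lambda_K^\nu=\sup\Big\{\nor{\unu(T)-\ub}^2-K\big(\nor{\unu(0)-\ub}^2+\F\big)\Big\},
\]
where the supremum runs over all initial values, forces and Leray-Hopf solutions.

\begin{corollary}\label{cor:sharp}
There are universal constants $c,K_0>0$ such that for all $K\ge K_0$ and $A,T>0$,
\[
\frac c{K^2}\min\{A^3T,A^2\}\le\liminf_{\nu\to0}\Lambda_K^\nu\le\limsup_{\nu\to0}\Lambda_K^\nu\le6\min\{A^3T,A^2\}.
\]
\end{corollary}

For unforced flows we get an explicit constant. It answers the question of \cite{VY1} in the negative for $c>\sqrt2/\pi^2\approx0.143$.

\begin{corollary}\label{cor:limit}
Let $\unu$ be Leray-Hopf solutions with $\unu(0)\to\ub$ in $L^2$ and $\F\to0$. Then
\[
\limsup_{\nu\to0}\nor{\unu(t)-\ub}^2\le\frac{\sqrt2}{\pi^2}A^3t,\qquad0\le t\le T.
\]
In particular, a field satisfying \eqref{eqn:wild} with $c>\sqrt2/\pi^2$ is not a weak $L^2_{t,x}$ limit of such solutions.
\end{corollary}

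\subsection*{Scope of the optimality}
The term $A^3T$ is a nonlinear effect of the walls. For the Stokes equation, linearity and \eqref{eqn:basic} show that the analogue of $\Lambda_K^\nu$ tends to zero for every $K>1$.

The remainder $A^2\Re^{-1}$ is optimal as well, even without force. Indeed, the solution with initial value $\ub$ solves the heat equation, so its separation is of order $A^2\sqrt{\nu T}$ when $\nu T\le1$. It suffices to take for $T$ a small multiple of $\nu/A^2$.

We do not settle the unforced double limit. In part (ii), $\F$ is an arbitrarily small fraction of the separation, but we do not make it vanish at fixed $\e$. Nor do we claim that $f^\nu$ is small in $L^1_tL^2_x$, the topology of \cite{Kato,VY2}. What Corollary \ref{cor:sharp} rules out is a proof of the inviscid limit by an estimate which is linear in $\nor{\unu(0)-\ub}^2+\F$.

\subsection*{Layer separation and wall friction}
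In our examples, a slab of fluid of height $h$ slides at speed $V(t)$ over a laminar film of width $\nu/(\e^2A)$. The film exerts a friction of order $\e^2A^2$ and needs almost no force to be maintained. If this friction is shared evenly by the slab, then the slab slows down by an amount of order $A$ in time $T$, which gives a separation $A^2h=\e^2A^3T$.

The difficulty is to share the friction. Viscosity acts only over a distance $\sqrt{\nu T}$. A force carrying the stress across the slab would have $\F$ of order $\nu^{-1}$. We therefore carry the stress by eddies of velocity $\e A$. They must have little enstrophy and must solve the steady Euler equation very accurately.

\subsection*{Stress transmission for the Euler equation}
The next theorem provides these eddies. We use coordinates $(x,z)\in\T\times\R$ and write $\nabla^\perp=(-\partial_z,\partial_x)$. The length $\varrho$ will be $\nu/(\e A)$.

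\begin{theorem}[Stress Transmission]\label{thm:stress}
Let $0<h\le1$, $0<\varrho\le h/400$, and $\Sigma(z)=(1-z/h)\mathbf 1_{(0,h)}(z)$. There exist $\psi\in C_c^\infty(\T\times(0,h))$, a smooth function $P$, and a bounded matrix field $R$ supported in $\T\times[0,h]$, such that $w=\nabla^\perp\psi$ solves
\[
w\cdot\nabla w+\nabla P=-\partial_z\Sigma\,e_1+\div R\qquad\text{in }\mathcal D'(\T\times\R).
\]
Moreover, with a universal constant $C$,
\[
|\psi|\le C\sqrt{\varrho h},\qquad|w|\le C,\qquad\varrho\nor{\nabla w}^2+\varrho^{-1}\nor R^2\le C.
\]
\end{theorem}

The wavelength of $w$ grows from $\varrho$ at the bottom to $\sqrt{\varrho h}$. Hierarchies of this kind go back to Busse \cite{Busse}. The closest construction is that of Tobasco and Doering \cite{TD} for the transport of a passive scalar. They also balance the enstrophy against an $H^{-1}$ norm of the advection term, and they lose a logarithm. Kumar \cite{Kumar} removed that loss, for the scalar problem, with three-dimensional pipe flows.

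The same logarithm threatens here. Interpolating between wavelengths $\ell$ and $3\ell$ over a height $L\ell$ costs $\varrho L/\ell+\ell/(\varrho L)\ge2$, and there are about $\log(h/\varrho)$ such steps. We avoid this by moving along a path of exact steady Euler flows on which the first-order error can be corrected. The path uses a resonance $5k_0+2k_1=6k_2$ between three unit vectors. The second term of the cost becomes $\ell/(\varrho L^{1+\alpha})$ with $\alpha>0$, and the costs become summable. The expansion follows the classical method of modulated waves \cite{Whitham}.

\subsection*{General case}
The upper bound holds in a channel $\Omega=(\R/W\Z)^{d-1}\times(0,H)$, for any horizontal shear flow $\ub=\ub(x_d)$.

\begin{theorem}[General Shear Flow]\label{thm:general}
Suppose that $|\nabla\ub|\le G$ in $\Omega$ and $|\ub|\le A$ on $\partial\Omega$, with $A>0$. For every $\eta\in(0,\frac12]$, every Leray-Hopf solution of \eqref{eqn:nse} satisfies
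\begin{align*}
&\nor{\unu(T)-\ub}^2+\eta\nu\int_0^T\nor{\nabla\unu}^2dt\\
&\quad\le e^{GT}\bigg\{\nor{\unu(0)-\ub}^2+\frac{A^3T|\partial\Omega|}{\sqrt2\,\pi^2(1-\eta)^3}+\frac C\eta\Big(\F+\nu G^2T|\Omega|+\nu A|\partial\Omega|\Big)\bigg\},
\end{align*}
where $C$ is universal.
\end{theorem}

Unlike the corresponding theorem of \cite{VY1}, this has no dependence on $H/W$ or on the energy of $\ub$. The proof does not use boundary vorticity. It applies the background flow method of Hopf \cite{Hopf} and Doering and Constantin \cite{DC}, with a layer of Kato's width which closes at both ends of the time interval.

Section \ref{sec:prelim} collects two elementary lemmas. Section \ref{sec:stress} proves Theorem \ref{thm:stress}. The remaining results are proved in Section \ref{sec:main}.

\section{Notations and Preliminary}\label{sec:prelim}

We write $z=x_d$, and $\av g(z)$ for the average of $g$ in the horizontal variables. The space $H^{-1}$ is the dual of $H_0^1$ with the norm $\nor{\nabla\cdot}$, so $\nor{\div R}_{H^{-1}}\le\nor R$. Both the $L^2$ product and the duality are denoted by $(\cdot,\cdot)$. We fix a smooth $\chi_0:\R\to[0,1]$ equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$.

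A Leray-Hopf solution is a divergence-free weak solution $u\in C_{\rm w}([0,T];L^2)\cap L^2(0,T;H_0^1)$ such that, for all $t\in[0,T]$,
\begin{equation}\label{eqn:energy}
\nor{u(t)}^2+2\nu\int_0^t\nor{\nabla u}^2\le\nor{u(0)}^2+2\int_0^t(f^\nu,u).
\end{equation}

\subsection{Momentum Flux near the Walls}
The following is a variant of an estimate in \cite{DC}. Set $c_0=\sqrt2/\pi^2$.

\begin{lemma}\label{lem:flux}
Let $\Omega$ be a channel of height $H$, let $\delta\le H/2$, and let $\beta(z)$ be a bounded horizontal vector field supported within distance $\delta$ of the walls. For divergence-free $u\in H_0^1(\Omega)$,
\[
\Big|\int_\Omega u_d\,u\cdot\beta\Big|\le c_0\delta^2\nor\beta_{L^\infty}\nor{\nabla(u-\av u)}^2.
\]
\end{lemma}

\begin{proof}
Since $\av{u_d}=0$, we may replace $u$ by $v=u-\av u=(v',v_d)$ in the integral. The Poincar\'e constant for functions on $(0,\delta)$ vanishing at one end is $2\delta/\pi$. So the integral is at most $(2\delta/\pi)^2\nor\beta_{L^\infty}\nor{\partial_zv'}\nor{\partial_zv_d}$. Incompressibility and Plancherel's identity give $\nor{\partial_zv_d}=\nor{\div_{x'}v'}\le\nor{\nabla_{x'}v'}$. Hence
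\[
\nor{\nabla v}^2\ge\nor{\partial_zv'}^2+2\nor{\partial_zv_d}^2\ge2\sqrt2\,\nor{\partial_zv'}\nor{\partial_zv_d}.\qedhere
\]
\end{proof}

\subsection{Residual of a Stream Function}
For a smooth function $\psi(x,z)$ which is periodic in $x$, define
\[
\J[\psi]=\partial_x\psi\,\partial_z\Delta\psi-\partial_z\psi\,\partial_x\Delta\psi,\qquad\sigma[\psi]=\av{\partial_x\psi\,\partial_z\psi}.
\]
These are the residual of the steady vorticity equation and the mean shear stress.

\begin{lemma}\label{lem:residual}
We have $\av\J=\partial_z^2\sigma$. Let $r$ be the periodic solution of $\partial_x^2r=\J-\av\J$ with $\av r=0$. Then $w=\nabla^\perp\psi$ satisfies
\[
w\cdot\nabla w+\nabla P=-\partial_z\sigma\,e_1+\partial_xr\,e_2
\]
for some smooth $P$ which is periodic in $x$. If $\J(\cdot,z)$ has period $\ell$ at some height $z$, then $\av{r^2}\le\ell^4\av{\J^2}$ at that height.
\end{lemma}

\begin{proof}
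The curl of $w\cdot\nabla w$ is $\J$. Its first component has average $\partial_z\av{w_1w_2}=-\partial_z\sigma$. This gives the first identity. It follows that $w\cdot\nabla w+\partial_z\sigma\,e_1-\partial_xr\,e_2$ has zero curl and zero circulation along horizontal periods, so it is a gradient. The last claim is Poincar\'e's inequality.
\end{proof}

\section{Stress Transmission for the Euler Equation}\label{sec:stress}

Every solution of $\Delta\psi=-\lambda^2\psi$ satisfies $\J[\psi]=0$. Our basic flow is
\[
\psi_*(x,z)=20\cos z+b_*\cos\Big(3\xi x+\frac7{20}z\Big),\qquad\xi=\frac{\sqrt{39}}{20},\qquad b_*=\Big(\frac{40}{21\xi}\Big)^{1/2}.
\]
It satisfies $\Delta\psi_*=-\psi_*$ and $\sigma[\psi_*]=1$. We shall connect $\psi_*$ to $3\psi_*(\cdot/3)$ with a very small error, and then iterate.

\subsection{Slow Modulation}
Let $\PP=(\R/2\pi\Z)^2$, with variable $\theta=(\theta_1,\theta_2)$. Given smooth positive functions $m_1,m_2,\lambda$ of $s\in[0,1]$, put
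\begin{gather*}
D_x=\xi\partial_{\theta_1},\qquad D_z=m_1\partial_{\theta_1}+m_2\partial_{\theta_2},\qquad\LL=D_x^2+D_z^2+\lambda^2,\\
\{F_1,F_2\}=D_xF_1\,D_zF_2-D_zF_1\,D_xF_2.
\end{gather*}
In this section, a dot denotes a derivative in $s$.

\begin{definition}\label{def:path}
An \emph{admissible path} consists of such $m_1,m_2,\lambda$ and a function $\Psi\in C^\infty([0,1]\times\PP)$ with the following properties.
\begin{enumerate}[(a)]
\item For every $s$, $\LL\Psi=0$ and $\fint_\PP D_x\Psi\,D_z\Psi=1$.
\item There are a finite set $S$, with $\{0,1\}\subset S\subset[0,1]$, and a smooth function $\Phi$ on $([0,1]\setminus S)\times\PP$, such that
\begin{equation}\label{eqn:corrector}
\{\Psi,\LL\Phi+Q\}=2\lambda\dot\lambda\,\Psi D_x\Psi,\qquad Q:=D_z\partial_s\Psi+\partial_s(D_z\Psi).
\end{equation}
The function $\Phi$ and each of its derivatives grow at most like a negative power of $\operatorname{dist}(s,S)$.
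\end{enumerate}
The \emph{states} at $s$ are the functions $\Psi(s,\xi x+m_1(s)z+c_1,m_2(s)z+c_2)$ with $c_1,c_2\in\R$. They are exactly the translates of any one of them.
\end{definition}

\begin{lemma}\label{lem:modulation}
For each admissible path there are $\alpha,C>0$ with the following property. Given $L\ge1$ and a state at $s=0$, there is $\psi\in C^\infty(\R^2)$, of period $2\pi/\xi$ in $x$, which equals this state for $z\le L/4$ and equals a state at $s=1$ for $z\ge3L/4$. It satisfies
\begin{equation}\label{eqn:link}
\nor\psi_{C^3}\le C,\qquad\int_\R\av{\J[\psi]^2}+|\sigma[\psi]-1|^2\,dz\le CL^{-1-\alpha}.
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1. The ansatz.}
Fix a smooth nondecreasing function $s(Z)$, equal to $0$ for $Z\le\frac14$ and to $1$ for $Z\ge\frac34$. We regard functions of $s$ as functions of $Z$. For $\tau\in(0,1]$, let $\chi(s)=\prod_{s_0\in S}\chi_0(|s-s_0|/\tau)$. Changing variables from $Z$ to $s$ gives
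\begin{equation}\label{eqn:bad}
\int_0^1|s'(1-\chi)|^2\,dZ\le C\tau.
\end{equation}
Define
\[
\Phi_0=s'\chi\Phi,\qquad\mu(Z)=-\frac12\fint_\PP\Big(D_x\Psi\,(\partial_Z\Psi+D_z\Phi_0)+D_x\Phi_0\,D_z\Psi\Big).
\]
Both are smooth and vanish where $s'=0$. Let $\psi(x,z)$ be the value of $\Psi+L^{-1}(\Phi_0+\mu\Psi)$ at
\[
Z=\frac zL,\quad\theta_1=c_1+\xi x+\int_0^zm_1(s(y/L))\,dy,\quad\theta_2=c_2+\int_0^zm_2(s(y/L))\,dy.
\]
For a suitable choice of $c_1,c_2$, this function has the required form for $z\le L/4$ and $z\ge3L/4$.

The derivatives $\partial_x$ and $\partial_z$ act on functions of $(Z,\theta)$ as $D_x$ and $D_z+L^{-1}\partial_Z$. Averaging in $x$ is averaging in $\theta_1$. Thus we have finite expansions
\[
\J[\psi]=\sum_{k\ge0}L^{-k}\J_k(Z,\theta),\qquad\sigma[\psi]=\sum_{k\ge0}L^{-k}\sigma_k(Z,\theta_2),
\]
whose coefficients depend on $\tau$ but not on $L,c_1,c_2$. By (b), there is $N\ge1$ such that all these coefficients, and the $C^3$ norm of $\Phi_0+\mu\Psi$, are bounded by $C\tau^{-N}$.

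\textbf{Step 2. The vorticity equation.}
Since $\LL\Psi=0$, the expansion of the Laplacian is
\[
\Delta\psi=-\lambda^2\psi+L^{-1}(\LL\Phi_0+s'Q)+O(L^{-2}).
\]
The term $-\lambda^2\psi$ contributes $-\psi\,\partial_x\psi\,\partial_z(\lambda^2)$ to $\J[\psi]$. Hence $\J_0=0$, and by \eqref{eqn:corrector},
\begin{align*}
\J_1&=s'\big(\chi\{\Psi,\LL\Phi\}+\{\Psi,Q\}-2\lambda\dot\lambda\Psi D_x\Psi\big)\\
&=s'(1-\chi)\big(\{\Psi,Q\}-2\lambda\dot\lambda\Psi D_x\Psi\big).
\end{align*}
So $|\J_1|\le Cs'(1-\chi)$, with $C$ independent of $\tau$.

\textbf{Step 3. The stress.}
Lemma \ref{lem:residual} gives
\[
\sum_kL^{-k}\fint\J_k\,d\theta_1=(m_2\partial_{\theta_2}+L^{-1}\partial_Z)^2\sum_kL^{-k}\sigma_k.
\]
This holds for all $L$ and, since $c_2$ is arbitrary, at every $(Z,\theta_2)$. We may therefore compare coefficients. At order zero, $\partial_{\theta_2}^2\sigma_0=0$, so $\sigma_0=1$ by (a). At order one, $m_2^2\partial_{\theta_2}^2\sigma_1=\fint\J_1\,d\theta_1$. The term $\mu\Psi$ contributes $2\mu$ to the mean of $\sigma_1$, and the other terms contribute $-2\mu$ by the definition of $\mu$. So $\sigma_1$ has mean zero in $\theta_2$, and $|\sigma_1|\le Cs'(1-\chi)$.

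\textbf{Step 4. Choice of $\tau$.}
The integrand in \eqref{eqn:link} vanishes outside $(0,L)$. By \eqref{eqn:bad}, its integral is at most $CL(L^{-2}\tau+L^{-4}\tau^{-2N})$. Also $\nor\psi_{C^3}\le C(1+L^{-1}\tau^{-N})$. We conclude by taking $\tau=L^{-\alpha}$ with $\alpha=1/(2N+1)$.
\end{proof}

\subsection{Resonant Exchange}
The first path divides the horizontal wave number by three, while $\lambda$ stays fixed. Let
\[
\psi_{**}=\Big(400-\frac5{3\xi}\Big)^{1/2}\cos z+\Big(\frac{40}{19\xi}\Big)^{1/2}\cos\Big(\xi x+\frac{19}{20}z\Big).
\]

\begin{lemma}\label{lem:resonance}
There is an admissible path for which $\psi_*$ is a state at $s=0$ and $\psi_{**}$ is a state at $s=1$.
\end{lemma}

\begin{proof}
Take $m_1=\frac{19}{20}$, $m_2=\frac12$, $\lambda=1$. The mode $e^{\mathrm in\cdot\theta}$, $n\in\Z^2$, is in the kernel of $\LL$ if and only if
\[
39n_1^2+(19n_1+10n_2)^2=400.
\]
For $|n_1|=0,1,2,3$, the second square must be $400,361,244,49$ respectively. So the solutions are $\pm(0,2)$, $\pm(1,0)$ and $\pm(3,-5)$. Introduce the corresponding phases
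\[
\vartheta_0=2\theta_2,\qquad\vartheta_1=3\theta_1-5\theta_2+\frac\pi4,\qquad\vartheta_2=\theta_1.
\]
The numbers $D_x\vartheta_k$ are $0,3\xi,\xi$, and the numbers $\kappa_k=D_z\vartheta_k$ are $1,\frac7{20},\frac{19}{20}$. With $p=(p_0,p_1,p_2)=(5,2,-6)$ we have $p\cdot\vartheta=\pi/2$. For $j\in\Z^3$, the function $j\cdot\vartheta$ is constant if and only if $j\in\Z p$.

Let $y(s)=\frac1{3\xi}\sin^2\frac{\pi s}2$ and $\Psi=\sum_{k=0}^2a_k\cos\vartheta_k$, where
\[
a_0=\sqrt{400-5y},\qquad a_1=\sqrt{\frac2{3\xi\kappa_1}}\cos\frac{\pi s}2,\qquad a_2=\sqrt{\frac2{\xi\kappa_2}}\sin\frac{\pi s}2.
\]
The end states are as claimed. Property (a) holds because $\frac12(3\xi\kappa_1a_1^2+\xi\kappa_2a_2^2)=1$. The amplitudes obey the Manley-Rowe relations $2\kappa_ka_k\dot a_k=-p_k\dot y$. Hence, for $0<s<1$,
\begin{equation}\label{eqn:Q}
Q=-2\sum_k\kappa_k\dot a_k\sin\vartheta_k=\dot y\sum_k\frac{p_k}{a_k}\sin\vartheta_k.
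\end{equation}

Let $\Pi$ be the orthogonal projection onto $\ker\LL$. We claim that
\begin{equation}\label{eqn:power}
\Pi(\Psi^{12})=M\sum_k\frac{p_k}{a_k}\sin\vartheta_k,\qquad M=2^{-11}\frac{12!}{5!\,2!\,6!}\,a_0^5a_1^2a_2^6.
\end{equation}
Indeed, $\Psi^{12}$ is a combination of terms $e^{\mathrm ij\cdot\vartheta}$ for which $|j|_1=\sum|j_l|$ is even and at most $12$. Such a term has the frequency of $e^{\mathrm i\vartheta_k}$ if and only if $j=\mathbf e_k+tp$ with $t\in\Z$, where $\mathbf e_0,\mathbf e_1,\mathbf e_2$ is the standard basis. Parity excludes $t=0$. Since $|p|_1=13$, the only possibility is $t=-\sgn p_k$, and then $|j|_1=12$. The coefficient of this term is therefore
\[
2^{-12}\,12!\prod_l\frac{a_l^{|j_l|}}{|j_l|!}=\frac{M|p_k|}{2a_k},
\]
and its phase is $\vartheta_k-\frac\pi2\sgn p_k$. Adding the conjugate term proves \eqref{eqn:power}.

By \eqref{eqn:Q} and \eqref{eqn:power}, $Q=\dot yM^{-1}\Pi(\Psi^{12})$. Set
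\[
\Phi=\dot yM^{-1}\LL^{-1}(1-\Pi)\Psi^{12}.
\]
Then $\LL\Phi+Q=\dot yM^{-1}\Psi^{12}$, whose bracket with $\Psi$ vanishes. This is \eqref{eqn:corrector}, since $\dot\lambda=0$. Finally, $M\Phi$ is a trigonometric polynomial with coefficients smooth on $[0,1]$, and $M$ vanishes only at $s=0,1$, to finite order. So (b) holds with $S=\{0,1\}$.
\end{proof}

\subsection{Vertical Stretching}
The second path divides $\lambda$ by three, while the horizontal wave number stays fixed. Here we use that the large term $\cos z$ confines each streamline to a bounded range of heights.

\begin{lemma}\label{lem:stretch}
There is an admissible path for which $\psi_{**}$ is a state at $s=0$ and $3\psi_*(\cdot/3)$ is a state at $s=1$.
\end{lemma}

\begin{proof}
\textbf{Step 1. The path.}
Take $m_2=\lambda=1-\frac23s$ and $m_1=\sqrt{\lambda^2-\xi^2}$, which decreases from $\frac{19}{20}$ to $\frac7{60}$. Let
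\[
\Psi=a\cos\theta_2+b\cos\theta_1,\quad a=(1-s)\Big(400-\frac5{3\xi}\Big)^{1/2}+60s,\quad b=\Big(\frac2{\xi m_1}\Big)^{1/2}.
\]
Then (a) holds, and the end states are as claimed because $b(1)=3b_*$. We have $a>19$ and $b<8$. Since $m_1b^2$ is constant,
\[
Q=-(2\lambda\dot a+\dot\lambda a)\sin\theta_2.
\]

\textbf{Step 2. Two first integrals.}
Fix an even function $0\le\rho\in C_c^\infty(-1,1)$ with integral $\pi$. On each strip $j\pi\le\theta_2\le(j+1)\pi$, $j\in\Z$, define
\[
\zeta=j\pi+\int_{(-1)^j\Psi}^\infty\rho,\qquad\Xi=(-1)^j\rho(\Psi).
\]
We have $(-1)^j\Psi>1$ near the lower edge of the strip, and $(-1)^j\Psi<-1$ near the upper edge. So $\zeta=j\pi$ and $\Xi=0$ near each line $\theta_2=j\pi$, and both functions are smooth in $(s,\theta)\in[0,1]\times\R^2$. On each strip they are functions of $\Psi$, so $\{\Psi,\zeta\}=\{\Psi,\Xi\}=0$.

The functions $\theta_2-\zeta$ and $\Xi$ are periodic. They are odd under $\theta\mapsto-\theta$, since this map preserves $\Psi$ and sends strip $j$ to strip $-j-1$. Moreover, $\Xi\sin\theta_2$ is nonnegative and not identically zero. Hence there is a unique smooth function $c(s)$ such that
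\[
\Gamma=2\dot\lambda\,\Psi\,(\theta_2-\zeta)+c(s)\,\Xi
\]
satisfies $\int_\PP(\Gamma-Q)\sin\theta_2=0$. Since $\{\Psi,\theta_2\}=\lambda D_x\Psi$, we have
\[
\{\Psi,\Gamma\}=2\lambda\dot\lambda\,\Psi D_x\Psi.
\]
It remains to solve $\LL\Phi=\Gamma-Q$.

\textbf{Step 3. Solvability.}
The function $\Gamma-Q$ is odd, so it is orthogonal to $\cos\theta_1$ and $\cos\theta_2$. It is orthogonal to $\sin\theta_2$ by construction. For fixed $s$ and $\theta_2$, $\Gamma$ is a function of $\Psi$, so $\int\Gamma\,\partial_{\theta_1}\Psi\,d\theta_1=0$. As $\partial_{\theta_1}\Psi=-b\sin\theta_1$, the function $\Gamma-Q$ is also orthogonal to $\sin\theta_1$. Thus it has no Fourier modes with $|n|=1$.

The symbol of $\LL$ is $-\lambda^2d_n$, where
\[
d_n(s)=|n|^2+2\kappa n_1n_2-1,\qquad\kappa=\frac{m_1}\lambda\in\Big[\frac7{20},\frac{19}{20}\Big],\qquad\dot\kappa<0.
\]
If $|n|^2\ge40$, then $d_n\ge|n|^2/40$. If $n_1n_2=0$ and $|n|\ne1$, then $d_n$ is a nonzero constant. For each of the finitely many remaining $n$ with $|n|\neq1$, $d_n$ has at most one zero in $[0,1]$, and this zero is simple. Let $S$ consist of these zeros and of $0,1$. Dividing the Fourier coefficients of the smooth function $\Gamma-Q$ by $-\lambda^2d_n$ gives a function $\Phi$ satisfying (b).
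\end{proof}

\subsection{Proof of Theorem \ref{thm:stress}}
Apply Lemma \ref{lem:modulation} to the two paths in succession, and let $\alpha$ be the smaller exponent. For every $L\ge1$, this gives a smooth function satisfying \eqref{eqn:link}, of period $2\pi/\xi$ in $x$. It equals any prescribed translate of $\psi_*$ for $z\le L/4$, and a translate of $3\psi_*(\cdot/3)$ for $z\ge7L/4$. We call it a \emph{link} of length $2L$. From now on $\alpha$ and $C$ are universal.

\smallskip
\textbf{Step 1. The scales.}
Since $\sqrt{\varrho h}\le\frac1{20}$, there is a positive integer $n$ such that
\[
\frac{\sqrt{\varrho h}}{20}\le\ell:=\frac\xi{2\pi n}\le\frac{\sqrt{\varrho h}}{10}.
\]
In particular $\varrho\le\ell\le h/200$. Choose $J\ge0$ with $3^{-J}\ell\in[\varrho,3\varrho)$, and put
\[
\ell_j=3^{j-J}\ell,\qquad L_j=(\ell_j/\varrho)^{1-\beta}\ge1,\qquad\beta=\frac\alpha{2+\alpha}.
\]
Note that $(1-\beta)(1+\alpha)=1+\beta$. Let $z_0=0$, and for $j<J$ let $z_{j+1}=z_j+2L_j\ell_j$ and $I_j=[z_j,z_{j+1}]$. Then $z_J\le\sum_{j<J}2\ell_j^2/\varrho\le h/400$. Let $I_J=[z_J,h]$. We have
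\begin{equation}\label{eqn:sums}
\varrho\sum_{j\le J}\frac{|I_j|}{\ell_j^2}\le400+2\sum_{j\ge0}3^{-\beta j}\le C,\qquad\frac1\varrho\sum_{j<J}\frac{\ell_j}{L_j^{1+\alpha}}\le\sum_{j\ge0}3^{-\beta j}\le C.
\end{equation}

\textbf{Step 2. Stacking the links.}
For $z\in I_j$ with $j<J$, set
\[
\varphi(x,z)=\ell_j\,\psi^{(j)}\Big(\frac x{\ell_j},\frac{z-z_j}{\ell_j}\Big),
\]
where $\psi^{(j)}$ is a link of length $2L_j$. On $I_J$, let $\varphi$ be a translate of $\ell\psi_*(\cdot/\ell)$. Choosing the translates inductively, we make $\varphi$ smooth. On $I_j$ it has period $2\pi\ell_j/\xi=3^{j-J}/n$ in $x$, so it is defined on $\T\times[0,h]$. It satisfies $|\nabla^k\varphi|\le C\ell_j^{1-k}$ on $I_j$ for $0\le k\le3$. On $I_J$ we have $\J[\varphi]=0$ and $\sigma[\varphi]=1$. Rescaling \eqref{eqn:link} and using \eqref{eqn:sums}, we find
\begin{equation}\label{eqn:defect}
\sum_{j\le J}\int_{I_j}\ell_j^4\av{\J[\varphi]^2}+|\sigma[\varphi]-1|^2\,dz\le C\varrho.
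\end{equation}

\textbf{Step 3. The amplitude.}
Let $\psi=g\varphi$, extended by zero, where
\[
g(z)=\sqrt{1-z/h}\;\chi_0(z/\varrho)\,\chi_0((h-z)/\ell).
\]
On $[0,\varrho]\subset I_0$ we have $|g^{(k)}|\le C\varrho^{-k}$. For $z\ge\varrho$ we have $|g^{(k)}|\le Ch^{-1/2}(h-z)^{1/2-k}$, and $h-z\ge\ell/2$ on the support of $g$. So for $z\ge\varrho$ and $0\le k,k'\le3$,
\begin{equation}\label{eqn:g}
|g^{(k)}|\le C\ell^{-k},\qquad|g^{(k)}g^{(k')}|\le Ch^{-1}\ell^{1-k-k'}\quad\text{if }k+k'\ge1.
\end{equation}
It follows that $|\nabla^k\psi|\le C\ell_j^{1-k}$ on $I_j$ for $0\le k\le3$. Together with \eqref{eqn:sums}, this proves the bounds on $\psi$, $w$ and $\nabla w$.

\smallskip
\textbf{Step 4. The residual.}
By Lemma \ref{lem:residual}, the equation holds with $R_{12}=\Sigma-\sigma[\psi]$, $R_{21}=r$, and $R_{11}=R_{22}=0$. Since $\av{\varphi\,\partial_x\varphi}=0$, we have $\sigma[\psi]=g^2\sigma[\varphi]$. Moreover,
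\[
\int|g^2-\Sigma|^2dz\le\varrho+\ell^3/h^2\le2\varrho.
\]
So \eqref{eqn:defect} gives $\nor{R_{12}}^2\le C\varrho$.

For $z\le\varrho$ we have $|\J[\psi]|\le C\varrho^{-2}$, hence $\av{r^2}\le C$. For $z\ge\varrho$, the difference $\J[\psi]-g^2\J[\varphi]$ is a sum of terms $g^{(k)}g^{(k')}\nabla^i\varphi\,\nabla^{i'}\varphi$, where all four indices are at most $3$, their sum is $4$, and $m=k+k'\ge1$. By \eqref{eqn:g}, each term is bounded on $I_j$ by
\[
Ch^{-1}\ell^{1-m}\ell_j^{m-2}\le Ch^{-1}\ell_j^{-1}.
\]
Lemma \ref{lem:residual} and \eqref{eqn:defect} now give
\[
\nor r^2\le C\varrho+C\sum_{j\le J}|I_j|\frac{\ell_j^2}{h^2}\le C\varrho+C\frac{\ell^2}h\le C\varrho.
\]
This proves Theorem \ref{thm:stress}.\qed

\section{Proof of the Main Result}\label{sec:main}

In this section, a dot denotes a time derivative.

\subsection{Upper Bound}

\begin{proof}[Proof of Theorem \ref{thm:general}]
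Write $u=\unu$, and set
\[
\delta_*=\frac{(1-\eta)\nu}{c_0A},\qquad\delta(t)=\min\big\{\delta_*,\sqrt{\nu t},\sqrt{\nu(T-t)}\big\},\qquad\bar\delta=\min\{\delta,H/2\}.
\]
Let $I=\{t\in(0,T):\delta(t)<\delta_*\}$, so that $\delta|\dot\delta|\le\frac\nu2\mathbf 1_I$. Define the background flow
\[
\uh(t,z)=\begin{cases}
\ub(\bar\delta)\,z/\delta&z\le\bar\delta,\\
\ub(z)&\bar\delta<z<H-\bar\delta,\\
\ub(H-\bar\delta)\,(H-z)/\delta&z\ge H-\bar\delta.
\end{cases}
\]
It is divergence-free, vanishes on the walls, and is Lipschitz for $t$ in compact subsets of $(0,T)$. It tends to $\ub$ in $L^2$ as $t\to0$ and as $t\to T$.

Let $\beta$ equal $\ub(0)/\delta$ in the lower layer, $-\ub(H)/\delta$ in the upper layer, and zero in between. Then $|\partial_z\uh-\beta|\le G$. The derivative $\partial_t\uh$ is supported in the layers, where $|\partial_t\uh|\le|\dot\delta|(A/\delta+2G)$. We abbreviate
\begin{gather*}
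E=\nor{u-\ub}^2,\qquad X=\nor{\nabla\av u},\qquad Y=\nor{\nabla(u-\av u)},\qquad N=\nor{\nabla u},\\
B^2=A^2|\partial\Omega|/\delta,\qquad g^2=G^2|\Omega|,\qquad F=\nor{f^\nu}_{H^{-1}}.
\end{gather*}
Then $N^2=X^2+Y^2$, $\nor\beta\le B$, and
\begin{equation}\label{eqn:B}
\int_I\nu B^2dt\le4A^2|\partial\Omega|\delta_*\le C\nu A|\partial\Omega|,\qquad\nu B^2=\frac{c_0A^3|\partial\Omega|}{1-\eta}\quad\text{outside }I.
\end{equation}

Test the equation with $\uh$ on $(t_1,t_2)$, and let $t_1\to0$, $t_2\to T$. The boundary terms converge by weak continuity, and the bounds below show that all integrands are integrable. Combining the result with \eqref{eqn:energy}, we obtain
\[
E(T)+2\nu\int_0^TN^2dt\le E(0)+\int_0^T(\mathrm I_1+\mathrm I_2+\mathrm I_3+\mathrm I_4)\,dt,
\]
where
\begin{align*}
\mathrm I_1&=-2\int_\Omega u_d\,u\cdot\partial_z\uh,&|\mathrm I_1|&\le2(1-\eta)\nu Y^2+GE,\\
\mathrm I_2&=2\nu(\partial_zu,\partial_z\uh),&|\mathrm I_2|&\le2\nu X(B+g),\\
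\mathrm I_3&=-2(u,\partial_t\uh),&|\mathrm I_3|&\le\nu X(B\mathbf 1_I+2g),\\
\mathrm I_4&=2(f^\nu,u-\uh),&|\mathrm I_4|&\le2F(N+B+g).
\end{align*}
For $\mathrm I_1$, we applied Lemma \ref{lem:flux} to $\beta$. In the part involving $\partial_z\uh-\beta$, we replaced $u$ by $v=u-\ub$, using $\av{u_d}=0$, and then used $2|v_d||v'|\le|v|^2$. The terms $\mathrm I_2$ and $\mathrm I_3$ involve only $\av u$. For $\mathrm I_3$ we used Poincar\'e's inequality in the layers.

By Young's inequality,
\[
2\nu XB\le2(1-\eta)\nu X^2+\frac{\nu B^2}{2(1-\eta)}.
\]
The other terms in the bounds for $\mathrm I_2,\mathrm I_3,\mathrm I_4$ add up to at most
\[
\eta\nu N^2+\frac\eta2\nu B^2+\frac C\eta\Big(\nu B^2\mathbf 1_I+\nu g^2+\frac{F^2}\nu\Big).
\]
Since $(1-\eta)^{-1}+\eta\le(1-\eta)^{-2}$, we deduce from \eqref{eqn:B} that
\begin{align*}
E(T)+\eta\nu\int_0^TN^2dt\le{}&E(0)+G\int_0^TE\,dt+\frac{c_0A^3T|\partial\Omega|}{2(1-\eta)^3}\\
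&+\frac C\eta\Big(\F+\nu G^2T|\Omega|+\nu A|\partial\Omega|\Big).
\end{align*}
The same argument applies with any earlier final time. Gr\"onwall's inequality then gives the theorem.
\end{proof}

Theorem \ref{thm:main}(i) is the case $G=0$, $|\partial\Omega|=2$, $\eta=\frac12$, because $8c_0<\frac65$.

\subsection{Lower Bound}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
It suffices to treat $d=2$, since a planar solution in the variables $(x_1,x_3)$ is also a solution for $d=3$. Constants in $O(\cdot)$ may depend on $A,T,\e$, while $C$ is universal.

\textbf{Step 1. The flow.}
Set
\[
h=\e^2AT,\qquad\delta=\frac\nu{\e^2A},\qquad\varrho=\frac\nu{\e A},\qquad b=\nu^{2/3}.
\]
Take $\nu$ so small that $\varrho\le h/400$ and $\delta\le b\le\frac18$. Let $\psi,w,P,R$ be given by Theorem \ref{thm:stress}. Define
\[
\gamma(t)=\min\Big\{\frac t{\e T},1\Big\},\qquad V(t)=A\exp\Big(-\frac1T\int_0^t\gamma^2\Big),\qquad a(t)=\e\gamma\sqrt{AV}.
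\]
Then $A/e\le V\le A$ and $V(T)\le e^{-1/3}A\le\frac34A$. Moreover,
\begin{equation}\label{eqn:a}
h\dot V=-a^2,\qquad0\le a\le\e A,\qquad\int_0^T\dot a^2dt\le\frac{C\e A^2}T.
\end{equation}
Let $U(t,\cdot)$ be the continuous piecewise affine function with the following nodes and values:
\[
\begin{array}{c|cccccc}
z&0&\delta&\delta+h&\delta+h+b&1-b&1\\\hline
U&0&V(t)&V(t)&A&A&0
\end{array}
\]
A tilde will denote evaluation at $\big(x-\int_0^tV,\,z-\delta\big)$. We set
\[
\unu=Ue_1+a\tilde w,\qquad P^\nu=a^2\tilde P.
\]
The field $\unu$ is Lipschitz, divergence-free, zero on the walls, and bounded by $CA$.

\textbf{Step 2. The force.}
On the support of $\tilde w$ we have $U=V$ and $\partial_zU=0$. Hence $(\partial_t+U\partial_x)\tilde w=0$ and $\tilde w\cdot\nabla U=0$. By Theorem \ref{thm:stress}, $\unu$ solves \eqref{eqn:nse} with
\[
f^\nu=\partial_zq\,e_1+\dot a\,\nabla^\perp\tilde\psi+a^2\div\tilde R-\nu a\Delta\tilde w,
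\]
where
\[
q(t,z)=-\int_z^1\partial_tU\,dz'-\nu\partial_zU-a^2\Sigma(z-\delta).
\]
Since $\unu$ is Lipschitz, it is an admissible test function. So \eqref{eqn:energy} holds with equality, and $\unu$ is a Leray-Hopf solution.

We compute $q$ using $h\dot V=-a^2$ and $\nu/\delta=\e^2A$:
\[
q=\begin{cases}
-(1-\gamma^2)\e^2AV+O(b)&0<z<\delta,\\
-\dot Vb/2&\delta<z<\delta+h,\\
O(b+\nu/b)&\text{in the two layers of width }b,\\
0&\text{elsewhere}.
\end{cases}
\]
Since $\gamma=1$ for $t\ge\e T$, it follows that
\[
\frac1\nu\int_0^T\nor q^2dt\le\frac2\nu\,\e T\,\delta\,\e^4A^4+O\Big(\frac{b^2}\nu+\frac\nu b\Big)=2\e^3A^3T+O(\nu^{1/3}).
\]
For the other three terms, Theorem \ref{thm:stress} and \eqref{eqn:a} give
\begin{align*}
\frac1\nu\int_0^T\dot a^2\nor\psi^2dt&\le\frac C\nu\,\frac{\e A^2}T\,\varrho h^2=C\e^4A^3T,\\
\frac1\nu\int_0^Ta^4\nor R^2dt&\le\frac C\nu\,T\e^4A^4\varrho=C\e^3A^3T,\\
\nu\int_0^Ta^2\nor{\nabla w}^2dt&\le C\nu T\,\frac{\e^2A^2}\varrho=C\e^3A^3T.
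\end{align*}
Therefore $\F\le C\e^3A^3T$ for all sufficiently small $\nu$.

\textbf{Step 3. The separation.}
Since $a(0)=0$ and $V(0)=A$, we have $\nor{\unu(0)-\ub}^2\le A^2(\delta+b)\to0$. In the slab $\{\delta<z<\delta+h\}$ we have $\unu-\ub=(V-A)e_1+a\tilde w$, and $\tilde w$ has integral zero there. Hence
\[
\nor{\unu(T)-\ub}^2\ge h\,(A-V(T))^2\ge\frac1{16}\e^2A^3T.
\]
The dissipation in $\{z<\delta\}$ is $\int_0^T\nu V^2\delta^{-1}dt\ge e^{-2}\e^2A^3T$. Finally, $\tilde w$ is bounded and $\tilde\psi\to0$ uniformly, so $\tilde w(t)\rightharpoonup0$. As $V$ and $h$ do not depend on $\nu$, the weak limit of $\unu(t)$ is the stated shear flow.
\end{proof}

\subsection{Proof of the Corollaries}

\begin{proof}[Proof of Corollary \ref{cor:sharp}]
Let $C\ge1$ be the constant of Theorem \ref{thm:main}, and let $K_0=\max\{C,4\}$. Part (i) gives $\limsup\Lambda_K^\nu\le\frac65A^3T$. By \eqref{eqn:basic},
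\[
\nor{\unu(T)-\ub}^2\le4\nor{\unu(0)-\ub}^2+2\F+6A^2,
\]
so $\Lambda_K^\nu\le6A^2$. For the lower bound, apply part (ii) with
\[
\e=\min\big\{(32CK)^{-1},(2AT)^{-1/2}\big\}.
\]
This gives $\liminf\Lambda_K^\nu\ge(\frac1{16}-CK\e)\e^2A^3T\ge\frac1{32}\e^2A^3T$, as required.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:limit}]
Apply Theorem \ref{thm:general} on $(0,t)$ with $G=0$ and $|\partial\Omega|=2$. Let $\nu\to0$, and then $\eta\to0$. This proves the bound. If $v$ is a weak $L^2_{t,x}$ limit, then lower semicontinuity and the uniform energy bound give
\[
\int_0^{t}\nor{v-\ub}^2\le\frac{c_0}2A^3t^2,\qquad0<t\le T.
\]
For small $t$, this contradicts \eqref{eqn:wild} when $c>c_0$.
\end{proof}

\end{document}
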